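\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nn}{\mathbf{n}}
\subjclass[2020]{Primary: 11N25, Secondary: 11N37}
\title{Counting practical pretenders up to the maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(n)+1$ be the least positive integer that is not a sum of distinct divisors of $n$, and let $N(x,y)$ count the $n\le x$ with $f(n)\ge y$. Pollack and Thompson found the order of magnitude of $N(x,y)$ for $4\le y\le x$, and Weingartner gave an asymptotic formula for $y=o(x)$. We obtain an asymptotic formula as $y\to\infty$ throughout
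\[ y\le(e^\gamma\log\log x-\epsilon)x. \]
If $-\epsilon$ is changed to $+\epsilon$, then $N(x,y)$ eventually vanishes at the upper limit. For $y\ll x$ our relative error is $O((\log y)^{-2.03})$, and our uniform error term is best possible.

We also show that $f$ takes $x\exp(-(\frac1{\log4}+o(1))(\log\log x)^2)$ distinct values in $[1,x]$.
\end{abstract}
\maketitle

\section{Introduction}
A natural number $n$ is \emph{practical} if the subset sums of its divisors include every integer in $[1,n]$. By a theorem of Stewart \cite{St} and Sierpi\'nski \cite{Si}, the number $p_1^{e_1}\cdots p_k^{e_k}$, with $p_1<\dots<p_k$, is practical exactly when
\begin{equation}\label{eq:SS} p_j\le\sigma(p_1^{e_1}\cdots p_{j-1}^{e_{j-1}})+1\qquad(1\le j\le k). \end{equation}
Saias \cite{Sa} showed that the counting function $PR(x)$ of these numbers has order $x/\log x$. Weingartner \cite{Wprac} then proved Margenstern's conjecture \cite{Ma} that $PR(x)\sim cx/\log x$. Here $c=1.33607\ldots$ \cite{Wconst}, and the relative error is $O(\log\log\log x/\log x)$ \cite[Theorem 4]{Wmean}.

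Pollack and Thompson \cite{PT} studied numbers that come close to being practical. Let $f(n)+1$ be the least positive integer that is not a sum of distinct divisors of $n$, and put $N(x,y):=\#\{n\le x:f(n)\ge y\}$. Their main theorem is
\begin{equation}\label{eq:PT} N(x,y)\asymp x/\log y\qquad(4\le y\le x). \end{equation}
In the same range, Weingartner \cite{Wcomp} sharpened this to
\begin{equation}\label{eq:W} N(x,y)=\frac{cx}{\log y}\,\omega\Big(\frac{\log x}{\log y}\Big)+O\Big(\frac y{\log y}+\frac{x\log\log2y}{(\log y)^2}\Big), \end{equation}
where $\omega$ is Buchstab's function. This gives no asymptotic formula when $y\asymp x$. It does not apply when $y>x$, although $f(n)$ can be as large as about $e^\gamma n\log\log n$. We treat all of these $y$, and we find the true size of the error.

The error depends on the kernel $K(v):=e^{-\gamma}-\omega(v-1)$ and its Mellin transform $\widehat K(s):=\int_0^\infty K(v)v^{s-1}\,dv$. It is known that the only zero of $1-\widehat K(s)$ with $0<\Re s\le3.03$ is a simple zero at $s=1$, and that there is a pair of zeros near $3.03\pm11.36i$. See \cite[Lemma 5 and Proposition 1]{Wdense}, \cite[Theorem 7]{SW}, and \cite[proof of Lemma 4.5]{TW}, where this function is $1+\widehat M_1(-s)$. Let $\kappa=3.03\ldots$ be the least real part of a zero $s\ne1$ with $\Re s>0$. Let $m_0$ be the greatest multiplicity of a zero on $\Re s=\kappa$, and set
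\[ R(u):=u^{1-\kappa}(\log eu)^{m_0-1}. \]
In particular, $R(u)\ll u^{-2.03}$.

\begin{thm}\label{thm:main} There is a continuous distribution function $F$ on $(0,\infty)$ with the following property. Put
\[ M(x,y):=\frac{cx}{\log y}\int_0^\infty\omega\Big(\frac{\log sx}{\log y}\Big)\,dF(s),\qquad U:=\frac{\log y}{\exp(e^{-\gamma}y/x)}. \]
Fix $\epsilon>0$. Uniformly for $x\ge3$ and $4\le y\le(e^\gamma\log\log x-\epsilon)x$, we have
\[ N(x,y)=M(x,y)\big(1+O(R(U))\big). \]
\end{thm}

For $4\le y\le x$, this gives $N(x,y)=M(x,y)+O(x/(\log y)^{3.03})$. The second assertion below identifies $F$ as the limiting distribution of $\sigma(n)/x$ over the practical numbers $n\le x$.

\begin{cor}\label{cor} The set of $n$ with $f(n)\ge y$ has density $ce^{-\gamma}/\log y+O((\log y)^{-3.03})$. For each fixed $t>0$, we have $F(t)<1$ and $N(x,tx)\sim c(1-F(t))x/\log x$. Finally, with $c_j:=\int(-\log s)^j\,dF(s)$,
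\[ PR(x)=\frac{cx}{\log x}\Big(1+\frac{c_1}{\log x}+\frac{c_2}{(\log x)^2}+O\Big(\frac1{(\log x)^{2.03}}\Big)\Big). \]
\end{cor}

Near the top of the range, $U$ is bounded and a correction factor appears. Define $\Theta(u)$ for $u\ge1$ by
\begin{equation}\label{eq:Theta} \Theta(u)=1-\int_1^\infty\Theta(t)\,\omega\Big(\frac ut-1\Big)\frac{dt}t. \end{equation}
This continuous function is $d(u-1)$ in the notation of \cite{Wdense,Wprac}. It is shown there that $\Theta(u)\asymp1/u$ and $\Theta(u)\sim C_0/u$, where $C_0:=1/(1-e^{-\gamma})$. Put $D(u):=u\Theta(u)/C_0$.

\begin{thm}\label{thm:edge} If $y/x\to\infty$ within the range of Theorem \ref{thm:main}, then
\[ N(x,y)=M(x,y)\big(D(U)+o(R(U))\big). \]
Moreover, $\limsup_{u\to\infty}|D(u)-1|/R(u)>0$.
\end{thm}

Together, the two theorems show that $N(x,y)\sim M(x,y)D(U)$ whenever $y\to\infty$ with $y\le(e^\gamma\log\log x-\epsilon)x$. They also show that the error term of Theorem \ref{thm:main} is optimal: for every large enough fixed $t$, it cannot be replaced by $o(R(U))$ on the ray $y=tx$. We do not prove optimality within the subrange $y\le x$.

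\begin{rmk} Robin \cite[Th\'eor\`eme 2]{Ro} proved that
\begin{equation}\label{eq:Robin} \sigma(n)/n\le e^\gamma\log\log n+0.6483/\log\log n\qquad(n\ge3). \end{equation}
Hence $N(x,y)=0$ for $y\ge(e^\gamma\log\log x+\epsilon)x$ and large $x$, so our range is essentially complete.
\end{rmk}

Pollack and Thompson call the values of $f$ \emph{additive endpoints}. Let $AE(x)$ count those in $[1,x]$. They showed that $AE(x)\ll_Ax/(\log x)^A$ for every $A$, and that $AE(x)\ge x\exp(-O((\log\log x)^3))$. We determine the logarithm of $x/AE(x)$ asymptotically.

\begin{thm}\label{thm:ends} As $x\to\infty$,
\[ AE(x)=x\exp\Big(-\Big(\frac1{\log4}+o(1)\Big)(\log\log x)^2\Big). \]
\end{thm}

The proof of Theorem \ref{thm:main} builds on Weingartner's method \cite{Wdense,Wprac} of sorting integers by their practical component and transforming the resulting integral equation. Fixing an initial factor is a device from \cite{PTW}. What we add is to order the practical numbers $d$ by $\sigma(d)$ rather than by $d$. The equation then holds up to any power of the logarithm, uniformly in the initial factor.

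\subsection*{Notation} We write $r(n):=\sigma(n)/n$, $\theta(n):=\sigma(n)+1$, $\ell(n):=\log\theta(n)$, and $V(w):=\prod_{p\le w}(1-1/p)$. The largest $w$-smooth divisor of $n$ is $n_w$. The least prime factor of $n$ is $P^-(n)$, with $P^-(1)=\infty$, and $\Phi(x,y)$ counts the $n\le x$ with $P^-(n)>y$. We let $\Omega(n)$ count the prime factors of $n$ with multiplicity. We take $\omega(u)=0$ for $u<1$. Recall that $\frac12\le\omega(u)\le1$ for $u\ge1$, and that $\omega(u)-e^{-\gamma}$ and $\omega'(u)$ decay faster than any power of $u$. The letter $A$ denotes an arbitrarily large constant. Implied constants may depend on $A$, $\epsilon$ and $\eta$. Finally, $E(u):=R(u)/u$, so that
\begin{equation}\label{eq:E} v^{-4}E(u)\le E(uv)\ll v^{-3}E(u)\qquad(u,v\ge1). \end{equation}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

\subsection{Preliminaries}
By \eqref{eq:SS}, every $n$ factors uniquely as $dq$ with $d$ practical and $P^-(q)>\theta(d)$. One calls $d$ the \emph{practical component} of $n$, and $f(n)=\sigma(d)$ by \cite[Lemma 2.1]{PT}. Hence
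\begin{equation}\label{eq:N} N(x,y)=\sum_{d\text{ practical},\ \sigma(d)\ge y}\Phi(x/d,\theta(d)). \end{equation}
The integers with component $d$ have density $\alpha_d:=V(\theta(d))/d$. We also use Margenstern's observation that $dm$ is practical if $d$ is practical and $m\le\theta(d)$; see \cite[Lemma 2.2]{PT}.

\begin{lem}\label{lem:sieve} Uniformly for $X,v\ge2$,
\[ \Phi(X,v)=1+e^\gamma V(v)\int_0^X\omega\Big(\frac{\log s}{\log v}\Big)ds+O\Big(\frac X{(\log X)^A}\Big). \]
\end{lem}
\begin{proof} For $v>X$ there is no error. For $v\le X$, de Bruijn \cite{dB} proved the formula with error $O(X\exp(-b\sqrt{\log v}))$, for an absolute $b>0$. This suffices if $\log v\ge\sqrt{\log X}$. Otherwise, use the fundamental lemma $\Phi(X,v)=XV(v)(1+O(X^{-1/(2\log v)}))$ and the rapid convergence of $\omega$ to $e^{-\gamma}$.
\end{proof}

The next lemma describes the approximate solutions of our integral equation.

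\begin{lem}\label{lem:mellin} Let $\nu$ be a signed measure on $[1,\infty)$ with $\int t^{1/2}|d\nu(t)|<\infty$. For $u,t>0$, put
\[ \rho(u):=\int K(u/t)\,d\nu(t),\qquad\Delta(t):=\nu((t,\infty))-\int_t^\infty\rho(u)\frac{du}u. \]
Suppose that $|\Delta(t)|\le\xi\min(t^{-1/4},t^{-6})$ for all $t>0$. Then for almost all $u\ge1$,
\[ \rho(u)=k(\nu)/u+O(\xi E(u)), \]
where $k(\nu)$ is linear in $\nu$ and $k(\nu)\ll\xi$.
\end{lem}
\begin{proof} Hats denote Mellin transforms and $*$ denotes multiplicative convolution. Since $\widehat K(s)=-s^{-1}\int v^s\,dK(v)$, we have $\widehat K(s)\ll1/|s|$ in the strip $\frac13\le\Re s\le5$. So $1-\widehat K$ has finitely many zeros there.

Let $Q(u):=-\int\Delta(u/v)\,dK(v)$. Then $Q(u)\ll\xi\min(u^{-1/4},u^{-6})$ and $(K*Q)(u)\ll\xi u^{-6}$. Also, $\widehat Q=s\widehat K\widehat\Delta$ is holomorphic and $O(\xi)$ in the strip. With $Z(s):=\int t^s\,d\nu(t)$, Fubini's theorem gives $\widehat\rho=\widehat KZ$ and $s\widehat\Delta=Z-\widehat\rho$ on $\Re s=\frac13$. Hence $(1-\widehat K)\widehat\rho=\widehat Q$. By Mellin inversion, for almost all $u$,
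\[ \rho(u)=Q(u)+(K*Q)(u)+\frac1{2\pi i}\int_{(1/3)}\frac{\widehat Q(s)\widehat K(s)^2}{1-\widehat K(s)}u^{-s}\,ds. \]
The integral converges absolutely. Move the contour to a line $\Re s=\kappa'$, with $\kappa'$ slightly larger than $\kappa$. The pole at $1$ contributes $k(\nu)/u$, where $k(\nu):=\widehat\Delta(1)/\widehat K'(1)$. The poles on $\Re s=\kappa$ contribute $O(\xi E(u))$, and the new integral is $O(\xi u^{-\kappa'})$.
\end{proof}

The model case is $d\nu_0(t):=\Theta(t)\,dt/t$. Letting $u\to\infty$ in \eqref{eq:Theta} shows that $\nu_0$ has mass $e^\gamma$. So in this case $\rho=\Theta$ on $[1,\infty)$ and $\rho=1$ on $(0,1)$. The corresponding $\Delta$ is $\Delta_0(t)=\min(0,\log t)$, and $k(\nu_0)=C_0$. As $\widehat\Delta_0(s)=-1/s^2$ has no zeros, no pole is cancelled in the above proof. Therefore, as $u\to\infty$,
\begin{equation}\label{eq:psi} \psi(u):=\Theta(u)-C_0/u=E(u)\big(\tau(\log u)+o(1)\big), \end{equation}
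where $\tau(s)$ is a nonzero finite linear combination of functions $e^{ibs}$ with $b$ real.

\subsection{Practical numbers with a given smooth part}
For $w\ge3$ and $w$-smooth $a$, the \emph{cell} $C=(a,w)$ is the set of $n$ with $n_w=a$. Its \emph{density} is $\delta:=V(w)/a$ and its \emph{height} is $h:=\ell(a)$. In a sum over cells, $a$, $\delta$ and $h$ always refer to the cell being summed. Let $\Pp_C$ be the set of practical numbers in $C$.

Call $C$ \emph{live} if $a$ is practical and $\theta(a)\ge w$. If $C$ is not live, then \eqref{eq:SS} shows that either $\Pp_C$ is empty, or $\Pp_C=\{a\}$ and $\theta(a)<w$. A live cell consists exactly of the integers whose component lies in $\Pp_C$. Thus \eqref{eq:PT} gives, for live $C$,
\begin{equation}\label{eq:mass} \sum_{d\in\Pp_C}\alpha_d=\delta,\qquad\sum_{d\in\Pp_C}\alpha_d\,\ell(d)^{1/2}<\infty. \end{equation}
For intervals $I$ and for $s>0$, define
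\[ \mu_C(I):=\sum_{d\in\Pp_C,\ \ell(d)\in I}\frac1d,\qquad\rho_C(s):=e^\gamma\sum_{d\in\Pp_C}\alpha_dK\Big(\frac s{\ell(d)}\Big). \]

\begin{lem}\label{lem:equation} Fix $\eta>0$. If $C$ is live, $L\ge(1+\eta)h$, and $I\subset[L,2L]$ is an interval, then
\[ \mu_C(I)=\int_I\rho_C(s)\,ds+O\Big(\delta|I|\Big(\frac{\log w}L\Big)^A+\frac\delta{L^A}\Big). \]
\end{lem}
\begin{proof} We may assume that $L$ is large. Note that $\log w\le h\le L$ and $1/a\ll\delta L$. For $m=dq$ with component $d$, put $\Lambda(m):=\ell(d)+\log q$. We evaluate
\[ \Sigma:=\sum_{m\in C,\ \Lambda(m)\in I}\frac1m \]
in two ways.

First, sort by $d$. The terms with $q=1$ give $\mu_C(I)$. If $q>1$, then $\log q>\ell(d)$, so that $\ell(d)<L$ and $\log q\ge L/2$. By Lemma \ref{lem:sieve} and partial summation, these terms contribute, for a given $d$,
\[ e^\gamma\alpha_d\int_I\omega\Big(\frac s{\ell(d)}-1\Big)ds+O\Big(\frac1{dL^{A+2}}\Big). \]
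The integral vanishes when $\ell(d)\ge L$, and the sum of $1/d$ over the other $d\in C$ is $\ll L/a$. So by \eqref{eq:mass},
\begin{equation}\label{eq:first} \Sigma=\mu_C(I)+\delta|I|-\int_I\rho_C(s)\,ds+O(\delta L^{-A}). \end{equation}

Second, let $W:=\max(w,e^{\sqrt L})$. Write $m=abn$, where $b$ is composed of primes in $(w,W]$ and $P^-(n)>W$. Then $b$ is $e^{\sqrt L}$-smooth. By Rankin's trick with exponent $1/\sqrt L$, the sum of $1/b$ over $b>\exp(L^{3/4})$ is $\ll L^{O(1)}\exp(-L^{1/4})$. Since $n\le e^{2L}$, such $b$ may be discarded. We claim that
\[ \Lambda(m)=\Lambda(ab)+\log n+O(L/W). \]
This holds with no error if the component of $m$ divides $ab$. Otherwise the component is $abn'$ with $1<n'\mid n$, and $ab$ is practical with $\theta(ab)>W$. As $r(n')=1+O(L/W)$, we get $\theta(abn')=\theta(ab)n'(1+O(L/W))$, which proves the claim.

Now $\Lambda(ab)\le h+\log\sigma(b)\le L/(1+\eta)+2L^{3/4}$. So up to $O(L/W)$ at its endpoints, the condition $\Lambda(m)\in I$ says that $\log n$ lies in an interval of length $|I|$ whose points are $\asymp L$. By Lemma \ref{lem:sieve}, the sum of $1/n$ is
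\[ V(W)|I|\big(1+O((\log W/L)^{2A+2})\big)+O(L^{-A-2}). \]
Multiply by $1/(ab)$ and sum over $b$, noting that the complete sum of $1/b$ is $V(w)/V(W)$. This gives $\Sigma=\delta|I|+O(\delta|I|(\log w/L)^A+\delta L^{-A})$. Comparison with \eqref{eq:first} finishes the proof.
\end{proof}

\begin{prop}\label{prop:cell} Each live cell $C$ has a constant $c(C)\ll\delta h$ with the following property. For fixed $\eta>0$ and every interval $I\subset[e^{(1+\eta)h},Y]$,
\[ \sum_{d\in\Pp_C,\ \theta(d)\in I}\frac{\theta(d)}d=\int_I\Big(\frac{c(C)}{\log v}+O\Big(\delta E\Big(\frac{\log v}h\Big)\Big)\Big)dv+O\Big(\frac{\delta Y}{(\log Y)^A}\Big). \]
If $h/\log w\to\infty$, then $c(C)\sim C_0\delta h$, and the first $O$-term may be replaced by $\delta\psi(\frac{\log v}h)+o(\delta E(\frac{\log v}h))$.
\end{prop}
\begin{proof} Let $\nu$ place mass $e^\gamma\alpha_d/\delta$ at $\ell(d)/h$ for each $d\in\Pp_C$. Its total mass is $e^\gamma$. In the notation of Lemma \ref{lem:mellin}, we have $\rho(u)=\rho_C(hu)/\delta$, and this equals $1$ for $u<2$.

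Fix $0<\eta\le1$. The prime number theorem gives $e^\gamma\alpha_d=(1+O(\ell(d)^{-6}))/(d\ell(d))$. So Lemma \ref{lem:equation} and partial summation on dyadic intervals yield
\[ \Delta(t)\ll_\eta\Big(\frac{\log w}{ht}\Big)^6\qquad(t\ge1+\eta). \]
For smaller $t$,
\[ \Delta(t)=\Delta(1+\eta)+\nu((t,1+\eta])+\log\frac t{1+\eta}. \]
Taking $\eta=1$, we see that Lemma \ref{lem:mellin} applies with $\xi\ll1$. Put $c(C):=\delta hk(\nu)$. By Lemma \ref{lem:equation}, for $L\ge(1+\eta)h$ and intervals $I'\subset[L,2L]$,
\begin{equation}\label{eq:mu} \mu_C(I')=\int_{I'}\Big(\frac{c(C)}s+O(\delta E(s/h))\Big)ds+O(\delta L^{-A}). \end{equation}
Insert the weight $e^s$ by partial summation and sum over dyadic ranges of $s$. This proves the first assertion.

Next, if $d=ab\in\Pp_C$ and $\ell(d)\le(1+\eta)h$, then $P^-(b)>w$ and $b\le2e^{\eta h}$. Hence, with absolute implied constants,
\[ \nu([1,1+\eta])\ll\frac1{hV(w)}\prod_{w<p\le2e^{\eta h}}\Big(1-\frac1p\Big)^{-1}\ll\eta+\frac{\log w}h. \]
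If $h/\log w\to\infty$, we may let $\eta\to0$ slowly in these bounds. We find that $\Delta(t)-\Delta_0(t)=o(\min(t^{-1/4},t^{-6}))$ uniformly in $t$. Lemma \ref{lem:mellin}, applied to $\nu-\nu_0$, now gives $k(\nu)=C_0+o(1)$ and $\rho(u)=k(\nu)/u+\psi(u)+o(E(u))$ almost everywhere. Also, $(\log w/L)^6=o(E(L/h))$ in Lemma \ref{lem:equation}. The second assertion follows in the same way as the first.
\end{proof}

\subsection{The function $F$ and its tail}
Set $c(C):=0$ if $C$ is not live. Let $\nn$ run over the formal products $\prod_pp^{e_p}$, with integers $e_p\ge0$, and put $r(\nn):=\lim_{w\to\infty}r(\nn_w)$.

\begin{lem}\label{lem:measure} There is a positive measure $\cc$ of total mass $c$ that gives each set $\{\nn:\nn_w=a\}$ the mass $c((a,w))$. All moments of $\log r(\nn)$ with respect to $\cc$ are finite.
\end{lem}
\begin{proof} By \eqref{eq:mu}, we have $c(C)=\lim_{L\to\infty}\mu_C((0,L])/\log L\ge0$. For live $C$, \eqref{eq:mass} gives $\mu_C((0,2h])\ll\delta h$. Together with \eqref{eq:mu}, this shows that $\mu_C((0,L])\ll\delta h\log L$ uniformly for $L\ge2$.

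For fixed $w$, the sum of $\delta h$ over all cells converges, and only finitely many practical numbers lie in cells that are not live. By dominated convergence, the numbers $c(C)$ are additive when a cell is split into cells with a larger $w$. Likewise, their total for each $w$ is $c$, because $PR(x)\sim cx/\log x$. Kolmogorov's extension theorem now provides $\cc$.

Taking $w=p$ and using $c(C)\ll\delta h$, we find that $\cc\{\nn:p\mid\nn\}\ll(\log p)/p$. Since $\log r(\nn)\le\sum_{p\mid\nn}1/(p-1)$, Minkowski's inequality bounds the moments.
\end{proof}

We define $F(t):=c^{-1}\int\min(1,t/r(\nn))\,d\cc$. This is the distribution function of the product of $r(\nn)$ and an independent uniform variable on $[0,1]$. For $t>0$, put
\[ z:=\exp(e^{-\gamma}t),\qquad g(v):=\max(0,1-t/v),\qquad S:=\int g(r(\nn))\,d\cc=c(1-F(t)). \]
As $g$ is nondecreasing, for every $w$ we have
\begin{equation}\label{eq:S} \sum_{C=(a,w)}c(C)g(r(a))\le S. \end{equation}
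By \eqref{eq:Robin}, as $z\to\infty$,
\begin{equation}\label{eq:low} r(a)\ge t/(1+z^{-2})\quad\text{implies}\quad\ell(a)\ge(1-o(1))z. \end{equation}
We next show that much larger $a$ are rare. The moment of order $z\log z$ used in the proof is borrowed from Weingartner's study \cite{Wdist} of the tail of $r(n)$.

\begin{lem}\label{lem:tail} We have $S\ge e^{-z-o(z)}$ as $z\to\infty$, and $S\gg1$ for bounded $z$. Moreover, fix $0<\eta\le1$ and put $\beta:=\eta/40$. For $H\ge(1+\eta)z$,
\[ \sum_a\frac{\ell(a)^5}a\ll Se^{-\beta^2H}, \]
where the sum is over the $(4H)^{20}$-smooth $a$ with $\ell(a)>H$ and $r(a)\ge t/(1+z^{-2})$.
\end{lem}
\begin{proof} Let $z$ be large, let $w=(1+\eta)z$, and let $a$ be the least common multiple of the integers up to $w$. The cell $(a,w)$ is live, $\log a\sim w$, and $r(a)=e^\gamma\log w+o(1)$. So $g(r(a))\gg1/t$, and \eqref{eq:S} and Proposition \ref{prop:cell} give $S\ge e^{-(1+\eta+o(1))z}$. The lower bounds follow, since $\eta$ is arbitrary and $S$ is nonincreasing in $t$.

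If $\ell(a)>H$, then $\ell(a)^5a^{-\beta}\ll H^6e^{-\beta H}$. So for $0\le k\le z\log z$, the sum in the lemma is
\[ \ll H^6e^{-\beta H}t^{-k}\prod_{p\le(4H)^{20}}(1+3u_p),\qquad u_p:=(1-1/p)^{-k}p^{\beta-1}. \]
For bounded $z$, take $k=0$. The product is then $\exp(O(H^{2/3}))$, which suffices.

For large $z$, take $k=z\log z$. If $p\le z$, then $u_p\ge1$. By the prime number theorem, these primes contribute at most
\[ 4^{\pi(z)}V(z)^{-k}\prod_{p\le z}p^{\beta-1}=t^k\exp(-(1-\beta)z+o(z)). \]
For $p>z$, we have $u_p\ll z^{z/p}p^{\beta-1}$. This is $O(z^\beta)$ for $p\le z/(1-\beta)$, is $O(1)$ for $z/(1-\beta)<p\le4z$, and is $O(z^{1/4}H^{1/2}/p)$ for the remaining $p$. So these primes contribute at most $\exp(2\beta^2z+o(H))$. Since $H-z\ge\eta H/2=20\beta H$, the sum is at most
\[ \exp\big(-z-\beta(H-z)+2\beta^2z+o(H)\big)\le\exp(-z-17\beta^2H). \]
The lower bound on $S$ completes the proof.
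\end{proof}

For $j\ge0$, put $H_j:=2^{j+1}z$ and $w_j:=H_j^{20}$. Let $\A_j$ be the set of live cells $(a,w_j)$ with $r(a)\ge t/(1+z^{-3})$.

\begin{lem}\label{lem:moment} Uniformly in $t$ and $j$, we have $\sum_{C\in\A_j}\delta h^5\ll H_j^8S$.
\end{lem}
\begin{proof} Lemma \ref{lem:tail} handles the cells with $h>H_j$. So it is enough to show that $\sum_{\A_j}\delta\ll z^3S$, and we may assume that $z$ is large.

Given $(a,w_j)\in\A_j$, write $a_i:=a_{w_i}$. Let $i\le j$ be the largest index with $\ell(a_i)>H_i$, and take $i=0$ if there is none. For $i\le k<j$, we have $\log(r(a_{k+1})/r(a_k))\ll H_{k+1}/w_k$. Hence $r(a)/r(a_i)=1+O(z^{-19})$, and so $r(a_i)\ge t/(1+z^{-2})$. By Lemma \ref{lem:tail}, the cells for which $\ell(a_i)>H_i$ have total density $\ll\sum_iSe^{-H_i/1600}\ll S$.

Each remaining cell lies in a live cell $(a_0,w_0)$ with $\ell(a_0)\le2z$ and $r(a_0)\ge t/(1+z^{-2})$. The least prime $p\nmid a_0$ is at most $3z$. The cell $C'=(a_0p,w_0)$ is live, and $g(r(a_0p))\gg1/z$. By \eqref{eq:low} and Proposition \ref{prop:cell}, $c(C')\gg V(w_0)/(a_0p)$. So the density of $(a_0,w_0)$ is $\ll z^2c(C')g(r(a_0p))$. Each $C'$ arises at most $3z$ times, and \eqref{eq:S} finishes the proof.
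\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}] Take $t:=y/x$ and $L:=\log y$, so that $U=L/z$. Write $N$ and $M$ for $N(x,y)$ and $M(x,y)$. Put
\[ T(X):=\frac1L\int_0^X\omega\Big(\frac{\log s}L\Big)ds,\qquad G(v):=\frac{T(vx)}v. \]
Then $G(v)\asymp xg(v)/L$, and $G(v')-G(v)\ll(x/L)\log(v'/v)$ for $v\le v'$. By the definition of $F$,
\[ M=\int G(r(\nn))\,d\cc\asymp xS/L. \]
The theorem is trivial for bounded $y$. For large $y$, the hypothesis gives $U\ge(1+\eta)^2$ for some $\eta\in(0,1)$ depending only on $\epsilon$.

We may assume that $\log x\le L^2$. Indeed, suppose that $\log x\ge L^2$. Applying Lemma \ref{lem:sieve} to the $n\le x$ with $f(n)<y$ gives $N/x=1-\sum_{\sigma(d)<y}\alpha_d+O(L^{-5})$, with $d$ practical. Since $F(s)\le s$, we also have $M/x=ce^{-\gamma}/L+O(L^{-5})$. So the case $\log x=L^2$ implies the result for all larger $x$.

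Let $J\ge0$ be least with $H_J\ge L$. Then $H_J\le2L$ and $w_J<y$. For a cell $C=(a,w_j)$ with $j\le J$, let $N_C$ be the part of \eqref{eq:N} with $d\in C$, and put
\[ T_C(X):=\sum_{d\in\Pp_C,\ \sigma(d)\ge y}\frac{\theta(d)}d\,\Phi\Big(\frac X{\theta(d)},\theta(d)\Big),\qquad B_C(v):=\frac{T_C(vx)}v-c(C)G(v). \]
These quantities are additive when cells are split, and they vanish unless $C$ is live. Also, $B_C(v)=G(v)=0$ for $v<t$. Call a live cell \emph{short} if $h\le L/(1+\eta)$, and \emph{long} otherwise.

\emph{Long cells.} Let $1\le v\le r(a)$. Only $d\le x$ contribute to $N_C$ and $T_C(vx)$. So the trivial bound $\Phi(X,\cdot)\le X$ shows that $N_C$, $c(C)G(v)$ and $B_C(v)$ are all $\ll xh^2/a$. By Lemma \ref{lem:tail} with $H=L/(1+\eta)$, the long cells in each $\A_j$, $j\le J$, contribute $O(xSL^{-9})$ to any of the sums below.

\emph{Short cells.} We claim that for $1\le X\le X'$,
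\begin{equation}\label{eq:TC} T_C(X')-T_C(X)=\big(c(C)+O(\delta LE(L/h))\big)\big(T(X')-T(X)\big)+O(\delta X'L^{-17}). \end{equation}
We may assume that $X'\ge y$. The left side is the sum, over $q\le X'/y$, of $\sum\theta(d)/d$, taken over the $d\in\Pp_C$ with $\theta(d)$ in the interval
\[ I_q:=[y+1,P^-(q))\cap(X/q,X'/q]. \]
By Proposition \ref{prop:cell} and \eqref{eq:E}, this inner sum is
\[ \big(c(C)+O(\delta LE(L/h))\big)\int_{I_q}\frac{dv}{\log v}+O\Big(\frac{\delta X'/q}{(\log(X'/q))^A}\Big). \]
The last terms sum to $O(\delta X'L^{1-A})$. On the other hand, write each $m>1$ with $P^-(m)>y$ as $pq$, where $p=P^-(m)$. The prime number theorem and Lemma \ref{lem:sieve} then give
\[ \sum_q\int_{I_q}\frac{dv}{\log v}=\Phi(X',y)-\Phi(X,y)+O(X'L^{1-A})=T(X')-T(X)+O(X'L^{1-A}). \]
Since $c(C)$ and $\delta LE(L/h)$ are $O(\delta L)$, this proves \eqref{eq:TC}. Consequently, for $1\le v\le v'$,
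\begin{align} B_C(v)&\ll x\delta\big(E(L/h)g(v)+L^{-17}\big),\label{eq:B1}\\ B_C(v')-B_C(v)&\ll x\delta\big(E(L/h)\log(v'/v)+L^{-17}\big).\label{eq:B2} \end{align}
Note that $E(L/h)\le h^4E(L)$, by \eqref{eq:E}.

\emph{The finest cells.} Put
\[ M_j:=\sum_{C\in\A_j}c(C)G(r(a))\quad(j\ge0),\qquad B_j:=\sum_{C\in\A_j}B_C(r(a))\quad(0\le j\le J). \]
These sums are unchanged if extended over all cells $(a,w_j)$. Let $C=(a,w_J)$, $v=r(a)$, and $v'=v(1+L^{-17})$. Since $\log x\le L^2$ and $w_J\ge L^{20}$, every $d\in C$ with $d\le x$ and $\sigma(d)\ge y$ satisfies $v\le\theta(d)/d\le v'$. Hence $N_C=0$ unless $C\in\A_J$, and
\[ T_C(vx)/v'\le N_C\le T_C(v'x)/v. \]
For short $C$, \eqref{eq:TC} now gives $N_C=T_C(vx)/v+O(x\delta L^{-17})$. By Lemma \ref{lem:moment},
\[ N=M_J+B_J+O(xSL^{-9}). \]

\emph{Passing to coarser cells.} If $C=(a,w_{j+1})$ and $a'=a_{w_j}$, then $0\le\log(r(a)/r(a'))\ll h/w_j$. By additivity, \eqref{eq:B2}, and Lemma \ref{lem:moment}, for $j<J$,
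\[ B_{j+1}-B_j=\sum_{C\in\A_{j+1}}\big(B_C(r(a))-B_C(r(a'))\big)\ll xS\big(E(L)H_j^{-12}+L^{-9}\big). \]
In the same way, using $c(C)\ll\delta h$, we get $M_{j+1}-M_j\ll xSH_j^{-12}/L$ for all $j\ge0$. Also, $M_j\to M$ by dominated convergence. Finally, $J\ll\log L$, and \eqref{eq:E} gives $xSE(L)\ll MR(U)/z^2$. Summing the differences, we obtain
\begin{equation}\label{eq:reduced} N=M+B_0+O(MR(U)/z^2),\qquad M_0=M(1+O(z^{-12})). \end{equation}

It remains to bound $B_0$. If $z$ is bounded, then \eqref{eq:B1} and Lemma \ref{lem:moment} give $B_0\ll xSE(L)\ll MR(U)$. Suppose that $z$ is large. By \eqref{eq:B1} and Lemma \ref{lem:tail}, the cells with $h>2z$ contribute $O(xSE(L))$. The other cells have $h\asymp z$ by \eqref{eq:low}, and so $\delta\ll c(C)/z$ by Proposition \ref{prop:cell}. By \eqref{eq:B1}, \eqref{eq:S} and Lemma \ref{lem:moment}, they contribute
\[ \ll xSE(U)/z+xSL^{-9}\ll MR(U). \qedhere \]
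\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] For the first assertion, fix $y$ and let $x\to\infty$ in Theorem \ref{thm:main}. For the second, take $y=tx$. The integrand in $M$ tends to $1$ for $s>t$ and vanishes for $s<t$, and $F(t)<1$ by Lemma \ref{lem:tail}.

For the third, note that a non-practical $n\le x$ has $f(n)\le x^{1/2+o(1)}$. So $PR(x)=N(x,y)+O(y)$ with $y=x^{2/3}$. For $|\log s|\le\frac13\log x$, we have $\omega(\frac{\log sx}{\log y})/\log y=1/\log sx$. Expand this in powers of $\log s/\log x$. All moments of $\log s$ with respect to $dF$ are finite by Lemma \ref{lem:measure}, and this bounds both the remainder and the contribution of the other $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}}
Since $D(u)-1=u\psi(u)/C_0$, the second assertion follows from \eqref{eq:psi}. That formula also shows that $\psi(u)/E(u)$ is a bounded, uniformly continuous function of $\log u$ for $u\ge1$.

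For the first assertion, keep the notation of the proof of Theorem \ref{thm:main}, and let $z\to\infty$. Fix $\eta_1\in(0,\eta)$. By Lemma \ref{lem:tail} and \eqref{eq:B1}, the cells of $\A_0$ with $h>(1+\eta_1)z$ contribute $o(M)$ to $M_0$ and $o(MR(U))$ to $B_0$. Letting $\eta_1\to0$ slowly and recalling \eqref{eq:low}, we may restrict both sums to short cells with $h\sim z$. For these cells, $h/\log w_0\to\infty$.

Consider such a cell with $v=r(a)\ge t$. Since $v\ll\log z$, we have $\log vx\sim L$, and so $vx<y^2$. Hence $T(vx)=\int_y^{vx}ds/\log s$, and $T_C(vx)$ is the sum of $\theta(d)/d$ over the $d\in\Pp_C$ with $y+1\le\theta(d)\le vx$. Throughout this interval, $(\log s)/h\sim U$. The second part of Proposition \ref{prop:cell} now gives
\begin{align*} B_C(v)&=x\delta g(v)\big(\psi(U)+o(E(U))\big)+O(x\delta L^{-17}),\\ c(C)G(v)&=(C_0+o(1))\,x\delta g(v)/U. \end{align*}
Sum over the cells, using Lemma \ref{lem:moment} for the $O$-term. As $M_0\sim M$, we get $B_0=M(U\psi(U)/C_0+o(R(U)))$. Inserting this into \eqref{eq:reduced} completes the proof. \qed

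\section{Proof of Theorem \ref{thm:ends}}
The additive endpoints are the numbers $\sigma(n)$ with $n$ practical. Let $x$ be large, and put $\lambda:=\log\log x$. By \eqref{eq:Robin}, $\theta(n)\le3\lambda n$ for all $n\le x$. In both bounds, the constant comes from the formula
\begin{equation}\label{eq:triangle} \prod_{j\le J}(2^{-j}\log x)=\exp\Big(\frac{\lambda^2}{\log4}+O(\lambda)\Big)\qquad\text{for }J=\frac\lambda{\log2}+O(\log\lambda). \end{equation}

\subsection{The upper bound in Theorem \ref{thm:ends}}
As in \cite{PT}, we follow Erd\H{o}s's treatment of totients \cite{Er}: either $\sigma(n)$ has very many prime factors, or the shifted primes $p+1$, for $p\mid n$, have very few. We gain by using the sizes that \eqref{eq:SS} forces on those primes. Put $Y:=e^{\lambda^2}$ and $\xi:=1/\log\lambda$. Let $\Omega_Y(m)$ count the prime factors of $m$ exceeding $Y$, with multiplicity.

\begin{lem}\label{lem:shifted} For $Y\le P\le x$, we have $\sum_{P<p\le x}\xi^{\Omega_Y(p+1)}/p\ll\lambda^6(\log P)^{\xi-1}$.
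\end{lem}
\begin{proof} Let $Y\le X\le x$. For $p\le X$, write $p+1=sq$, where $q$ is the largest prime factor of $p+1$. The number of $p$ with $q\le X^{1/\lambda^2}$ is $\ll Xe^{-\lambda^2/2}\le X/(\log X)^2$, by the bound for smooth numbers in \cite[Theorem III.5.1]{Te}. For each $s$, Brun's sieve shows that the number of remaining $p$ is $\ll\lambda^4X/(\varphi(s)(\log X)^2)$. An Euler product gives $\sum_{s\le X}\xi^{\Omega_Y(s)}/\varphi(s)\ll\lambda^2(\log X)^\xi$. Hence $\sum_{p\le X}\xi^{\Omega_Y(p+1)}\ll\lambda^6X(\log X)^{\xi-2}$, and the lemma follows by partial summation.
\end{proof}

\begin{proof}[Proof of the upper bound] Let $m=\sigma(n)\le x$ with $n$ practical, and put $k:=\lceil2\lambda^2/\log\lambda\rceil$. After discarding $O(xe^{-\lambda^2})$ values of $m$, we may assume the following:
\begin{enumerate}
\item[(i)] $n>\sqrt x$, and neither $n$ nor $m$ is divisible by the square of a prime $>Y$;
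\item[(ii)] $\Omega(n)\le2\lambda^2$;
\item[(iii)] $m$ has fewer than $k$ distinct prime factors.
\end{enumerate}
This is clear for (i). For (ii), use that $O(l2^{-l}x\log x)$ integers $n\le x$ have $\Omega(n)\ge l$ \cite[Lemma 3.2]{PT}. The number of exceptions to (iii) is at most $x(\lambda+1)^k/k!=xe^{-(2+o(1))\lambda^2}$.

List the prime factors of $n$ with multiplicity as $p_1\ge p_2\ge\cdots$, and put $n^{(j)}:=n/(p_1\cdots p_j)$. By \eqref{eq:SS}, $p_j\le\theta(n^{(j)})$. So $3\lambda n^{(j-1)}\le(3\lambda n^{(j)})^2$, and therefore $\log(3\lambda n^{(j)})\ge2^{-j-1}\log x$. Let $J:=\lfloor(\lambda-6\log\lambda)/\log2\rfloor$. By (ii), for $j\le J$,
\[ \log p_j>\log P_j:=2^{-j}\lambda^{-3}\log x\ge\lambda^3. \]
By (i), the primes $p_1,\dots,p_J$ are distinct and $\prod_{j\le J}(p_j+1)$ divides $m$. By (i) and (iii), $\sum_{j\le J}\Omega_Y(p_j+1)\le k$. Lemma \ref{lem:shifted} and \eqref{eq:triangle} now bound the number of possible $n$ by
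\[ x\xi^{-k}\prod_{j\le J}\ \sum_{P_j<p\le x}\frac{\xi^{\Omega_Y(p+1)}}p\le x\exp\Big(-\frac{\lambda^2}{\log4}+O\Big(\frac{\lambda^2\log\log\lambda}{\log\lambda}\Big)\Big). \]
As $1/\log4<1$, the discarded values are negligible.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:ends}}
Call a prime $p$ \emph{good} if $\Omega(p+1)\le6$. For large $Z$, there are $\gg Z/(\log Z)^2$ good primes in $(Z/2,Z]$. This is the standard consequence of the linear sieve and the Bombieri--Vinogradov theorem, on sifting $(p+1)/2$ by the primes up to $Z^{1/5}$; see \cite[Chapter 8]{HR}.

\begin{proof}[Proof of the lower bound] Put $X:=x/(3\lambda)$, $\beta:=\frac12+\frac1\lambda$, and $b_j:=(1-\beta)\beta^{j-1}\log X$. Let $J$ be largest with $\beta^J\log X\ge100\lambda$. Then $J=\lambda/\log2+O(\log\lambda)$, and for $j\le J$ we have $b_j\asymp2^{-j}\log x$ and $b_j\ge50\lambda$.

Let $n^{(J)}$ be the largest power of $2$ not exceeding $X^{\beta^J}$, so that $n^{(J)}=e^{O(\lambda)}$. For $j=J,J-1,\dots,2$, choose a good prime $p_j$ with $(1-1/\lambda)b_j<\log p_j\le b_j$, and put $n^{(j-1)}:=p_jn^{(j)}$. By induction,
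\[ (1-1/\lambda)\beta^j\log X\le\log n^{(j)}\le\beta^j\log X\qquad(1\le j\le J). \]
Finally, choose a good prime $p_1\in(X/(2n^{(1)}),X/n^{(1)}]$, and put $n:=p_1n^{(1)}$. Since $(1-1/\lambda)\beta\ge\frac12\ge1-\beta$, we have $p_j\le n^{(j)}$ for every $j$. So $n$ is practical. Also, $\sigma(n)\le x$ and $p_1>p_2>\dots>p_J>2$.

For $j\ge2$, the sum of $1/p_j$ over the allowed choices is $\gg1/(\lambda b_j)$. By \eqref{eq:triangle}, the number of $n$ constructed is at least
\[ e^{-O(\lambda)}\frac X{n^{(J)}(\log X)^2}\prod_{j=2}^J\frac1{\lambda b_j}\ge x\exp\Big(-\frac{\lambda^2}{\log4}-O(\lambda\log\lambda)\Big). \]
The value $\sigma(n)$ determines $\prod_{j\le J}(p_j+1)$. This product has at most $6J$ prime factors, and so at most $J^{6J}=e^{O(\lambda\log\lambda)}$ ordered factorizations into $J$ parts. Hence each value of $\sigma(n)$ arises at most this many times, and
\[ AE(x)\ge x\exp\Big(-\frac{\lambda^2}{\log4}-O(\lambda\log\lambda)\Big). \qedhere \]
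\end{proof}

\begin{thebibliography}{99}
\bibitem{dB} N. G. de Bruijn, \emph{On the number of uncancelled elements in the sieve of Eratosthenes}, Indag. Math. \textbf{12} (1950), 247--256.
\bibitem{Er} P. Erd\H{o}s, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function}, Quart. J. Math. \textbf{6} (1935), 205--213.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.
\bibitem{Ma} M. Margenstern, \emph{Les nombres pratiques: th\'eorie, observations et conjectures}, J. Number Theory \textbf{37} (1991), 1--36.
\bibitem{PT} P. Pollack and L. Thompson, \emph{Practical pretenders}, arXiv:1201.3168.
\bibitem{PTW} C. Pomerance, L. Thompson, and A. Weingartner, \emph{On integers $n$ for which $X^n-1$ has a divisor of every degree}, Acta Arith. \textbf{175} (2016), 225--243.
\bibitem{Ro} G. Robin, \emph{Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann}, J. Math. Pures Appl. \textbf{63} (1984), 187--213.
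\bibitem{Sa} E. Saias, \emph{Entiers \`a diviseurs denses 1}, J. Number Theory \textbf{62} (1997), 163--191.
\bibitem{SW} G. Sarajian and A. Weingartner, \emph{An extension of smooth numbers: multiple dense divisibility}, arXiv:2504.02699.
\bibitem{Si} W. Sierpi\'nski, \emph{Sur une propri\'et\'e des nombres naturels}, Ann. Mat. Pura Appl. (4) \textbf{39} (1955), 69--74.
\bibitem{St} B. M. Stewart, \emph{Sums of distinct divisors}, Amer. J. Math. \textbf{76} (1954), 779--785.
\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.
\bibitem{TW} G. Tenenbaum and A. Weingartner, \emph{An Erd\H{o}s--Kac theorem for integers with dense divisors}, Q. J. Math. \textbf{75} (2024); arXiv:2211.05819.
\bibitem{Wdist} A. Weingartner, \emph{The distribution functions of $\sigma(n)/n$ and $n/\varphi(n)$, II}, arXiv:1011.4262.
\bibitem{Wdense} A. Weingartner, \emph{Integers with dense divisors 3}, J. Number Theory \textbf{142} (2014), 211--222.
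\bibitem{Wprac} A. Weingartner, \emph{Practical numbers and the distribution of divisors}, Q. J. Math. \textbf{66} (2015), 743--758.
\bibitem{Wcomp} A. Weingartner, \emph{Integers with large practical component}, arXiv:1411.6974.
\bibitem{Wconst} A. Weingartner, \emph{The constant factor in the asymptotic for practical numbers}, arXiv:1906.07819.
\bibitem{Wmean} A. Weingartner, \emph{The mean number of divisors for rough, dense and practical numbers}, arXiv:2104.07137.
\end{thebibliography}
\end{document}
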